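\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=2cm,bottom=2cm,left=2.5cm,right=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Equidistribution of the roots of $x^2+1$ modulo primes in narrow sectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A root of $x^2+1$ modulo a prime $p$ determines a Gaussian prime of norm $p$, and hence an angle. Musicantov and Zehavi proved that the roots stay equidistributed when this angle is confined to a fixed interval. We allow the interval to shrink polynomially. For primes up to $X$, the roots are equidistributed in every sector of width at least $X^{-1/7+\eps}$, and in almost all sectors of width at least $X^{-1/2+\eps}$. In both cases the discrepancy saves a power of $X$.

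The proof uses no spectral theory. We cut a sector into pieces containing very few lattice points, and describe the Weyl sum on each piece by one point of a finite projective line. A high moment shows that few points of the line give a large sum, and a lattice point count shows that few pieces are sent to those points.
\end{abstract}

\section{Introduction}
For a prime $p$, consider the solutions $0\le\nu<p$ of
\[
\nu^2+1\equiv0\pmod p .
\]
The fraction $\nu/p$ is called a \textit{normalized root}. Duke, Friedlander and Iwaniec~\cite{DFI} proved that the normalized roots are equidistributed in $[0,1]$ as $p$ varies.

The roots are parametrized by lattice points. Call $\xi=a+bi\in\Z[i]$ \textit{primitive} if $(a,b)=1$, and write $\N\xi=a^2+b^2$. For such $\xi$ we have $\Z[i]/(\xi)\cong\Z/\N\xi\,\Z$, so there is a unique integer $0\le\nu(\xi)<\N\xi$ with
\[
\nu(\xi)\equiv i\pmod\xi .
\]
It is the root $\overline ab$ of $x^2+1$ modulo $\N\xi$. The roots to prime moduli correspond bijectively to the primitive Gaussian primes $\varpi$, taken up to units. Each of them therefore has an angle $\theta(\varpi)=\arg\varpi$ in the circle $\T=\mathbb R/\frac\pi2\Z$.

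For an arc $S\subseteq\T$, let $\mathcal P(X;S)$ be the set of primitive Gaussian primes, up to units, with $\N\varpi\le X$ and $\theta(\varpi)\in S$. We measure the distribution of their roots by
\[
\mathcal D(X;S):=\sup_{I}\left|\#\left\{\varpi\in\mathcal P(X;S):\frac{\nu(\varpi)}{\N\varpi}\in I\right\}-|I|\cdot\#\mathcal P(X;S)\right|,
\]
where $I$ runs over the subintervals of $[0,1]$. The result closest to ours is the following.

\begin{theorem}[Musicantov and Zehavi~\cite{MZ}]\label{thm:MZ}
If $S$ is a fixed arc of positive length, then $\mathcal D(X;S)=o(\#\mathcal P(X;S))$ as $X\to\infty$.
\end{theorem}

Much more is known about roots and angles separately. For roots, Hooley~\cite{HOOLEY} obtained a power saving when the modulus runs over all integers. T\'oth~\cite{TOTH} extended~\cite{DFI} to every irreducible quadratic polynomial, and Grimmelt and Merikoski~\cite{GM} gave a version which is uniform in the (negative) discriminant. For angles, we shall use the following two results.

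\begin{theorem}[Ricci~\cite{RICCI}; Huang, Liu and Rudnick~\cite{HLR}]\label{thm:angles}
Fix $\eps>0$. The number of prime ideals of $\Z[i]$ with norm in $(X,2X]$ and angle in $S$ is asymptotic to $\frac2\pi|S|X/\log X$ for every arc with $|S|\ge X^{-3/10+\eps}$. If $\omega\ge X^{-3/5+\eps}$, the same holds for $S=(\alpha,\alpha+\omega]$ for all $\alpha\in\T$ outside a set of measure $o(1)$.
\end{theorem}

A proof of the first statement may also be found in~\cite{STUCKY}.

\subsection{Our problem}
We ask how quickly the arc in Theorem~\ref{thm:MZ} may shrink with $X$.

\begin{theorem}[Main Theorem]\label{thm:main}
For every $\eps>0$ there is a $\delta>0$ such that, for every arc $S\subseteq\T$ with $|S|\ge X^{-1/7+\eps}$,
\[
\mathcal D(X;S)\ll_\eps X^{-\delta}\,\#\mathcal P(X;S).
\]
\end{theorem}

In a typical direction the sector may be much narrower.

\begin{theorem}[Almost all sectors]\label{thm:almost}
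For every $\eps>0$ there is a $\delta>0$ such that, for $X^{-1/2+\eps}\le\omega\le\pi/2$ and $S_\alpha=(\alpha,\alpha+\omega]$,
\[
\int_\T\mathcal D(X;S_\alpha)\,d\alpha\ll_\eps\omega X^{1-\delta}.
\]
Moreover, for all $\alpha$ outside a set of measure $o(1)$, the set $\mathcal P(X;S_\alpha)$ is nonempty and $\mathcal D(X;S_\alpha)\le X^{-\delta/2}\,\#\mathcal P(X;S_\alpha)$.
\end{theorem}

\textbf{Remark}: we expect these theorems to hold with the exponents $1/2$ and $1$ in place of $1/7$ and $1/2$. Beyond those exponents some, respectively almost all, sectors are empty. We do not reach them, nor the exponents $3/10$ and $3/5$ of Theorem~\ref{thm:angles}. The origin of $1/7$ is explained at the end of Section~\ref{sec:decomposition}. The proof gives $\delta\gg\eps^2$ for small $\eps$, and we have not tried to optimize this.

\subsection{Weyl sums with angular weights}
Write $e(t)=e^{2\pi it}$. For $h\in\Z$ put
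\[
f_h(\xi):=\begin{cases}e\bigl(h\nu(\xi)/\N\xi\bigr)&\text{if $\xi$ is primitive},\\0&\text{otherwise}.\end{cases}
\]

\begin{definition}
A weight of type $(\Delta,J)$ is a function $G:\T\to\mathbb C$ of the form $\sum_j\gamma_j\mathbf 1_{S_j}$, with at most $J$ terms, where $|\gamma_j|\le1$ and the $S_j$ are disjoint arcs contained in a single arc of length $\Delta$.
\end{definition}

Both of our theorems follow from one estimate.

\begin{theorem}\label{thm:weyl}
For every $\eps>0$ there is a $\delta>0$ with the following property. Let $G$ be a weight of type $(\Delta,J)$, where
\begin{equation}\label{eq:range}
X^{-1/7+\eps}\le\Delta\le\pi/2,\qquad J\le\Delta^3X^{1/2-\eps}.
\end{equation}
Then, for all integers $1\le h\le X^\delta$,
\[
\sum_{\N\varpi\le X}G(\theta(\varpi))f_h(\varpi)\ll_\eps\Delta X^{1-\delta}.
\]
\end{theorem}

\subsection{Rundown of our technique}
As in~\cite{DFI} and~\cite{MZ}, we reduce the sum over primes to linear and bilinear sums of $f_h(zw)$. Those papers treat linear sums with $\N w\le X^{1/2-\eps}$ and bilinear sums with $X^{o(1)}\le\N w\le X^{1/3-\eps}$, which is just enough for their sieve. In a sector of width $\Delta$ the bilinear sums with $\N w<1/\Delta$ are unavailable, because a typical $z$ is then paired with only boundedly many $w$. We compensate by enlarging the upper ends of both ranges. Our basic estimate is nontrivial once the number of terms exceeds the square root of the modulus. This means $\N w<(\Delta X)^{2/3}$ for linear sums and $\N w<(\Delta X)^{1/2}$ for bilinear sums.

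In Section~\ref{sec:lattice} we express $f_h(zw)$ through the action of $SL_2(\Z)$ on the projective line modulo $\N w$. For $w=1$ this is the classical relation between roots and Kloosterman fractions used by Hooley~\cite{HOOLEY}.

In Section~\ref{sec:key} we prove the basic estimate. Bounding high moments of short sums by Weil's theorem is an idea of Davenport and Erd\H os~\cite{DE}. Combining such a moment with a count of coincidences is the scheme of Burgess~\cite{BURGESS}, which Friedlander and Iwaniec~\cite{FI} adapted to incomplete Kloosterman sums. We carry out this scheme on an orbit of $SL_2(\Z)$, with thin sectors in place of shifted intervals. Our count of coincidences is akin to the kernel bounds for Heegner points in~\cite{GM}, but it has to take the sector into account. The weight $G$ is never expanded in a Fourier series, which would cost a factor $1/\Delta$.

In Section~\ref{sec:sums} we bound the linear and bilinear sums, and in Section~\ref{sec:primes} we combine them using Heath-Brown's identity~\cite{HB}.

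\textbf{Notation}: sums over Gaussian integers run over nonzero elements up to units. When the angle is restricted to an arc, we lift the arc to a real interval and take the representatives with argument in that interval. The \textit{squarefull part} of $q\ge1$ is the product of the prime powers $p^e\,\|\,q$ with $e\ge2$. We write $\tau$ for the divisor function and use the divisor bound freely. Throughout, $X$ is large, and implied constants may depend on the fixed parameters $\eps$ and $\sigma$.

\section{Lattice points and roots}\label{sec:lattice}

\subsection{Bases adapted to a sector}
By a \textit{basis} we mean a pair $u,v\in\Z[i]$ with $\Im(u\bar v)=1$. Every Gaussian integer is then $cu+dv$ for unique $c,d\in\Z$, and it is primitive exactly when $(c,d)=1$.

\begin{lemma}\label{lem:ellipse}
Let $\mathcal E\subset\mathbb C$ be a closed elliptical disc of area $A$ centered at $0$. There are a basis $(u,v)$ and numbers $0<C\le D$, with $CD\le4A/\pi$ and $Cu,Dv\in2\mathcal E$, such that every $cu+dv\in\mathcal E$ has $|c|\le C$ and $|d|\le D$. Moreover, $\mathcal E$ contains $O(1+A)$ primitive points, and there are $O(1+A)$ bases with both vectors in $\mathcal E$.
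\end{lemma}

\begin{proof}
Let $\|\cdot\|$ be the Euclidean norm with unit ball $\mathcal E$. For this norm $\Z[i]$ has covolume $\pi/A$. Take a reduced basis, so that $\|v\|\le\|u\|$ and the angle between $u$ and $v$ lies in $[\pi/3,2\pi/3]$, and choose the sign of $u$ so that $\Im(u\bar v)=1$. Then
\[
\|u\|\|v\|\ge\pi/A,\qquad\|cu+dv\|\ge\tfrac{\sqrt3}2\max(|c|\|u\|,|d|\|v\|),
\]
so $C=2/\|u\|$ and $D=2/\|v\|$ have the required properties.

The only primitive points with $c=0$ are $\pm v$. Points of $\mathcal E$ with $c\ne0$ exist only if $C\ge1$, and then there are $O(CD)$ of them. Finally, the longer vector of a basis is primitive and determines the shorter one up to adding multiples of itself. This leaves $O(1)$ choices for the shorter one.
\end{proof}

For $0<\phi\le\pi/2$, the points with $\N z\le M$ and $|\arg z-\theta|\le\phi$ lie in
\[
\mathcal E(M,\phi,\theta):=\bigl\{z:\ (\Re(ze^{-i\theta}))^2+\phi^{-2}(\Im(ze^{-i\theta}))^2\le2M\bigr\}.
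\]
This ellipse has area $2\pi\phi M$ and is contained in the disc $|z|\le3M^{1/2}$. For an arc $S$ of length $\phi$ we therefore have
\begin{equation}\label{eq:primitive}
\#\{z\text{ primitive}:\N z\le M,\ \theta(z)\in S\}\ll1+\phi M.
\end{equation}
Comparison with area and perimeter also gives
\begin{equation}\label{eq:all}
\#\{z\ne0:\N z\le M,\ \theta(z)\in S\}\ll\phi M+M^{1/2}.
\end{equation}

\subsection{The root attached to a product}
Let $\mathbb P^1(\Z/n\Z)$ be the set of pairs $(s:t)$ generating the unit ideal of $\Z/n\Z$, up to multiplication by units. A matrix $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL_2(\Z)$ acts by $g(s:t)=(as+bt:cs+dt)$. Define
\[
\psi_{h,n}(s:t):=\begin{cases}e(-hst^{-1}/n)&\text{if $t$ is a unit modulo $n$},\\0&\text{otherwise},\end{cases}
\]
where $t^{-1}$ is the inverse modulo $n$. For $n=1$ this function equals $1$.

If $w$ is primitive of norm $n$, let $z\mapsto[z]$ be the ring homomorphism $\Z[i]\to\Z/n\Z$ with kernel $(\bar w)$. A basis determines the point
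\[
x_w(u,v):=([u]:[v])\in\mathbb P^1(\Z/n\Z).
\]

\begin{lemma}\label{lem:formula}
Let $w$ be primitive of norm $n$, let $(u,v)$ be a basis, and let $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL_2(\Z)$ with $c\neq0$. Then, for $z=cu+dv$,
\[
f_h(zw)=e\Bigl(\frac{ha}{cn}\Bigr)\psi_{h,n}\bigl(g\,x_w(u,v)\bigr)+O\bigl(|h|\min(1,|v/z|)\bigr).
\]
For fixed $c$, the error terms summed over $|d|\le D$ are $O(|h|\log(D+2))$.
\end{lemma}

\begin{proof}
Put $z'=au+bv$, so that $g\,x_w(u,v)=([z']:[z])$. If $[z]$ is not a unit, some Gaussian prime divides both $z$ and $\bar w$. Its norm then divides $zw$, so both $f_h(zw)$ and the main term vanish.

Suppose that $[z]$ is a unit, and let $m=\N z$. Since $\Im(z'\bar z)=1$, we have $z'\bar z=\nu'+i$ for some $\nu'\in\Z$. Choose an integer $t\equiv-[z'][z]^{-1}\pmod n$. Then $\bar w\mid z'+tz$, and hence $zw$ divides
\[
z\,\overline{(z'+tz)}=\nu'+mt-i.
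\]
It follows that $zw$ is primitive and that $\nu(zw)\equiv\nu'+mt\pmod{mn}$. Thus
\[
f_h(zw)=e\Bigl(\frac{h\nu'}{mn}\Bigr)\psi_{h,n}([z']:[z]).
\]
The formula now follows from $\nu'/m=\Re(z'/z)$ and $z'/z=a/c-v/(cz)$. The last assertion follows from $|z/v|\ge|d+c\Re(u/v)|$.
\end{proof}

\section{Bounding a sum over a narrow sector}\label{sec:key}
Fix $0<\sigma<1$, and put
\begin{equation}\label{eq:parameters}
H=X^{\sigma/20},\qquad B=\lfloor H^{1/4}\rfloor,\qquad k=\lceil100/\sigma\rceil,\qquad\eta=\frac{\sigma}{40k}.
\end{equation}
Thus $X^{2k\eta}=H$ and $B^k\gg X$. In this section, we prove:

\begin{theorem}\label{thm:key}
Let $r\in\{1,2\}$, and let $w_1,\dots,w_r$ be primitive, with norms $n_1,\dots,n_r$. Suppose that the squarefull part $q_0$ of $q=n_1\cdots n_r$ is at most $H$. Let $1\le h\le H^{1/4}$ and $h_j\in\{h,-h\}$. Let $1\le M\le X$, and let $G$ be a weight of type $(\Delta,J)$, where
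\begin{equation}\label{eq:keyhyp}
X^\sigma\Delta^{-1}\ll q^{1/2}\ll\Delta MX^{-\sigma},\qquad J\ll\Delta MX^{-\sigma}.
\end{equation}
Then, for every $M'\le M$,
\[
\mathcal S:=\sum_{\N z\le M'}G(\theta(z))\prod_{j=1}^rf_{h_j}(zw_j)\ll\Delta MX^{-\eta}.
\]
\end{theorem}

Only primitive $z$ contribute to $\mathcal S$. Note also that \eqref{eq:keyhyp} implies $\Delta M\gg X^\sigma$ and $q\ll X^2$.

\subsection{Dissecting the sector}
Take an arc of length $\Delta$ supporting $G$, and let $\theta_0$ be the midpoint of its lift. Divide it into $K=\lceil\Delta M/H\rceil\ll\Delta M/H$ arcs of equal length $\phi\le H/M$, which we call \textit{pieces}. To the piece with midpoint $\theta$ attach the basis $(u,v)$ and the numbers $C\le D$ given by Lemma~\ref{lem:ellipse} for $\mathcal E(M,\phi,\theta)$. Then $CD\le8H$.

We discard the pieces with $C<1$, each of which contributes $O(1)$ to $\mathcal S$. We also discard the $O(J)$ pieces on which $G$ is not constant, each of which contributes $O(H)$ by \eqref{eq:primitive}. The total loss is
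\begin{equation}\label{eq:discard}
O(K+JH)=O(\Delta M/H).
\end{equation}
The remaining pieces have $1\le C\le3H^{1/2}$ and $D\le8H$. Let $\mathcal U$ be the set of bases attached to them, so that $|\mathcal U|\le K$. Since $D\ge C\ge1$, the vectors $u,v$ lie in $2\mathcal E(M,\phi,\theta)$. As $|\theta-\theta_0|\le\Delta$, every $(u,v)\in\mathcal U$ satisfies
\begin{equation}\label{eq:location}
|u|,|v|\ll M^{1/2},\qquad|\Im(ue^{-i\theta_0})|,\ |\Im(ve^{-i\theta_0})|\ll\Delta M^{1/2}.
\end{equation}

Put $\Omega=\prod_{j\le r}\mathbb P^1(\Z/n_j\Z)$ and $x(u,v)=(x_{w_j}(u,v))_{j\le r}\in\Omega$. For each coprime pair $(c,d)$, fix a matrix $g_{c,d}\in SL_2(\Z)$ with that bottom row, and call its top left entry $a_{c,d}$. For integers $c\ne0$ and $y$, define a function on $\Omega$ by
\[
F_{c,y}(x):=\sum_{\substack{y<d\le y+B\\(c,d)=1}}\ \prod_{j=1}^re\Bigl(\frac{h_ja_{c,d}}{cn_j}\Bigr)\psi_{h_j,n_j}(g_{c,d}\,x_j).
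\]
These functions do not depend on the piece.

\begin{definition}
A point $x\in\Omega$ is exceptional if $|F_{c,y}(x)|>BX^{-\eta}$ for some $0<|c|\le3H^{1/2}$ and $|y|\le9H$. We denote the set of exceptional points by $\mathcal X$.
\end{definition}

Theorem~\ref{thm:key} reduces to two claims.

\begin{claim}\label{claim:exceptional}
One has $|\mathcal X|\ll H^4q^{1/2}$.
\end{claim}

\begin{claim}\label{claim:coincidences}
Let $\mathcal N$ be the number of ordered pairs of bases $(u_1,v_1),(u_2,v_2)\in\mathcal U$ with $x(u_1,v_1)=x(u_2,v_2)$. Then
\[
q^{1/2}\mathcal N\ll H^2X^{-\sigma}(\Delta M)^2.
\]
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:key}, assuming the claims]
By Cauchy--Schwarz, the number of $(u,v)\in\mathcal U$ with $x(u,v)\in\mathcal X$ is at most
\[
(|\mathcal X|\,\mathcal N)^{1/2}\ll H^3X^{-\sigma/2}\Delta M=H^{-7}\Delta M.
\]
Every $z$ counted in a piece attached to such a basis has the form $cu+dv$ with $|c|\le3H^{1/2}$ and $|d|\le8H$. So, even if several pieces share a basis, all these pieces together contribute $O(H^{-5}\Delta M)$.

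Now take a remaining piece with $x(u,v)\notin\mathcal X$, and write $z=cu+dv$. The terms with $c=0$ contribute $O(1)$. The region of summation is convex, so for each $c\ne0$ the variable $d$ runs over a subinterval of $[-D,D]$. Apply Lemma~\ref{lem:formula}, and cut this interval into blocks of $B$ consecutive integers, with fewer than $B$ left over. Each block gives a value $F_{c,y}(x(u,v))$. Since $G$ is constant on the piece, its contribution is
\[
\ll1+C\bigl(DX^{-\eta}+B+h\log X\bigr)\ll HX^{-\eta}+H^{3/4}\log X\ll HX^{-\eta}.
\]
Summing over at most $K$ pieces and adding \eqref{eq:discard} completes the proof.
\end{proof}

\subsection{Counting the exceptional points}
We use Weil's bound~\cite{WEIL} in the following form, see~\cite{MORENO}. If $R\in\mathbb F_p(t)$ has at least one and at most $m$ poles, all of them simple, then
\begin{equation}\label{eq:weil}
\sum_{t\in\mathbb F_p,\ R(t)\ne\infty}e(R(t)/p)\ll_mp^{1/2}.
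\end{equation}

\begin{proof}[Proof of Claim~\ref{claim:exceptional}]
Fix $c$ and $y$. Put $s_l=1$ for $l\le k$ and $s_l=-1$ for $k<l\le2k$. Expanding the power,
\[
\sum_{x\in\Omega}|F_{c,y}(x)|^{2k}\le\sum_{\mathbf d}|Z(\mathbf d)|,\qquad
Z(\mathbf d):=\prod_{j=1}^r\ \sum_{x_j\in\mathbb P^1(\Z/n_j\Z)}\ \prod_{l=1}^{2k}\psi_{s_lh_j,n_j}(g_{c,d_l}x_j),
\]
where $\mathbf d=(d_1,\dots,d_{2k})$ has entries in $(y,y+B]$ coprime to $c$. There are $O(B^k)$ tuples in which no entry occurs exactly once. For these we use $|Z(\mathbf d)|\le|\Omega|\le qX^{o(1)}$.

Suppose next that some entry, say $d_1$, occurs exactly once. By the Chinese Remainder Theorem, $Z(\mathbf d)$ is a product of sums of the same shape, one for each $j$ and each $p^e\,\|\,n_j$, with $h_j$ multiplied by a unit modulo $p^e$. Each factor is at most $2p^e$ in absolute value. Consider a prime with
\[
p\,\|\,q,\qquad p\nmid ch\prod_{l\ge2}(d_1-d_l).
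\]
We have
\[
\frac{at+b}{ct+d}=\frac ac-\frac1{c(ct+d)}\qquad\text{when }ad-bc=1.
\]
Hence, apart from $O(k)$ terms and a constant factor of modulus one, the factor at $p$ is the sum \eqref{eq:weil} with
\[
R(t)=h'\sum_{l=1}^{2k}\frac{s_l}{ct+d_l},\qquad h'\in\mathbb F_p^\times.
\]
All poles of $R$ are simple, and $-d_1/c$ is one of them. So this factor is $O(p^{1/2})$. Multiplying the local bounds, we obtain
\[
|Z(\mathbf d)|\le X^{o(1)}(q\,q_0|c|h)^{1/2}\prod_{l\ge2}(q,d_1-d_l).
\]
Now $\sum_{1\le b\le B}(q,b)\le B\tau(q)$ and $q_0|c|h\ll H^{7/4}$. Since $B^k\gg X\gg q^{1/2}$, it follows that
\[
\sum_{x\in\Omega}|F_{c,y}(x)|^{2k}\le X^{o(1)}\bigl(qB^k+H^{7/8}q^{1/2}B^{2k}\bigr)\ll Hq^{1/2}B^{2k}.
\]
Thus $|F_{c,y}(x)|>BX^{-\eta}$ holds for $O(X^{2k\eta}Hq^{1/2})=O(H^2q^{1/2})$ points $x$. There are $O(H^{3/2})$ pairs $(c,y)$, and the claim follows.
\end{proof}

\subsection{Counting the coincidences}
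\begin{proof}[Proof of Claim~\ref{claim:coincidences}]
To a pair of bases attach the Gaussian integers
\[
\kappa=u_1v_2-u_2v_1,\qquad\lambda=\bar u_1v_2-u_2\bar v_1.
\]
Since $u_1\bar v_1-\bar u_1v_1=2i$, the real-linear map
\[
T\xi=\frac{\kappa\bar\xi-\lambda\xi}{2i}
\]
sends $u_1$ to $u_2$ and $v_1$ to $v_2$. Its determinant is therefore $1$, which says that
\begin{equation}\label{eq:hyperboloid}
\N\lambda=\N\kappa+4.
\end{equation}
Its larger singular value is $(|\lambda|+|\kappa|)/2\ge|\kappa|$. By \eqref{eq:location},
\begin{equation}\label{eq:strip}
|\kappa|\ll M,\qquad|\Im(\kappa e^{-2i\theta_0})|\ll\Delta M.
\end{equation}

We first count the pairs with a given $\kappa$. If $\kappa=0$, there are four choices of $T$, and so at most $4|\mathcal U|$ pairs. If $\kappa\ne0$, then \eqref{eq:hyperboloid} leaves $X^{o(1)}$ choices of $T$. For each of them, $u_1$ and $v_1$ lie in the region $|\xi|,|T\xi|\ll M^{1/2}$, which is contained in a centered ellipse of area $O(M/|\kappa|)$. By Lemma~\ref{lem:ellipse}, and since $|\kappa|\ll M$, there are at most $X^{o(1)}M/|\kappa|$ pairs with this value of $\kappa$.

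If $x(u_1,v_1)=x(u_2,v_2)$, then every $\bar w_j$ divides $\kappa$. So $\kappa$ is a multiple of their least common multiple $W$. We have $\N W\ge q/H$: for $r=1$ this is clear, and for $r=2$ the square of $\N(\gcd(w_1,w_2))$ divides $q_0$. By \eqref{eq:strip}, the Gaussian integer $\kappa/W$ lies within $O(\Delta M/|W|)$ of a fixed line through the origin. For $Y\ge1$, this strip contains $O(Y(1+\Delta M/|W|))$ Gaussian integers of absolute value at most $2Y$. Summing over dyadic ranges of $|\kappa/W|$ gives
\[
\mathcal N\ll|\mathcal U|+X^{o(1)}\frac M{|W|}\Bigl(1+\frac{\Delta M}{|W|}\Bigr)\ll H^2\Bigl(\Delta M+\frac M{q^{1/2}}+\frac{\Delta M^2}q\Bigr).
\]
Therefore
\[
q^{1/2}\mathcal N\ll H^2(\Delta M)^2\Bigl(\frac{q^{1/2}}{\Delta M}+\frac1{\Delta^2M}+\frac1{\Delta q^{1/2}}\Bigr).
\]
The first and third terms in the last bracket are $O(X^{-\sigma})$ by \eqref{eq:keyhyp}, and the second is their product. This proves the claim, and with it Theorem~\ref{thm:key}.
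\end{proof}

\section{Linear and bilinear sums}\label{sec:sums}
From now on $G$ is a weight of type $(\Delta,J)$ satisfying \eqref{eq:range}. We may assume that $\eps<1/10$. Take $\sigma=\eps/10$, define $H$ and $\eta$ by \eqref{eq:parameters}, and let $1\le h\le H^{1/4}$. Put
\[
\Phi(\xi)=G(\theta(\xi))f_h(\xi),\qquad U=X^\sigma\Delta^{-1},\qquad V=(\Delta X)^{1/2}X^{-\sigma}.
\]
Since $\Delta\ge X^{-1/7+\eps}$, we have $1<U\le X^{1/7}$ and $X^{3/7}\le V\le X^{1/2}$. In particular
\begin{equation}\label{eq:UV}
U^2\le V,\qquad V>X^{1/3}.
\end{equation}
We shall apply Theorem~\ref{thm:key} with $M=X/L$ for certain $L\le(XU)^{1/2}$. Its hypothesis on $J$ then always holds, because
\[
\Delta MX^{-\sigma}\ge\Delta^{3/2}X^{1/2-3\sigma/2}\gg J.
\]

\subsection{Linear sums}
\begin{definition}
For $L\ge1$, the linear sum of level $L$ is
\[
\mathcal L(L):=\sum_{L\le\N w\le64L}\ \max_{M'\le X/\N w}\Bigl|\sum_{\N z\le M'}\Phi(zw)\Bigr|.
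\]
\end{definition}

\begin{theorem}\label{thm:linear}
If $1\le L\le U$ or $V\le L\le(XU)^{1/2}$, then $\mathcal L(L)\ll\Delta X^{1-\eta}$.
\end{theorem}

For the small levels, Hooley's argument~\cite{HOOLEY} suffices once it is run in a basis adapted to the sector.

\begin{claim}\label{claim:hooley}
For any arc $S$ of length $\phi$, any $w\ne0$ and any $X'\le X$,
\[
\sum_{\substack{\N\xi\le X',\ \theta(\xi)\in S\\w\mid\xi}}f_h(\xi)\ll1+h\,\phi^{1/2}X^{3/4+o(1)}.
\]
\end{claim}

\begin{proof}
We may assume $\phi>0$. Let $\theta$ be the midpoint of $S$, and apply Lemma~\ref{lem:ellipse} to $\mathcal E(X,\phi,\theta)$. Then $CD\ll\phi X$ and $D\le|Dv|\ll X^{1/2}$. Write $\xi=cu+dv$. The terms with $c=0$ give $O(1)$, so we may assume $C\ge1$.

For $c\ne0$, Lemma~\ref{lem:formula}, applied with $1$ in place of $w$, replaces $f_h(\xi)$ by $e(hd^{-1}/c)$, the inverse being taken modulo $c$. The total error is $O(Ch\log X)$. For fixed $c$, the variable $d$ runs over an interval, and the condition $w\mid\xi$ either has no solution or confines $d$ to one arithmetic progression. We detect the progression by an average of additive characters.

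Kloosterman sums satisfy Weil's bound $|S(h,m;c)|\le(h,c)^{1/2}|c|^{1/2}\tau(c)$ for all $m$, see~\cite[Corollary 11.12]{IK}. By completion, for any real $\beta$ and any interval $I$ of at most $|c|$ integers,
\[
\sum_{d\in I,\ (c,d)=1}e\Bigl(\frac{hd^{-1}}c+\beta d\Bigr)\ll(h|c|)^{1/2}\tau(c)\log(2|c|).
\]
The range of $d$ splits into $O(D/|c|)$ such intervals. Summing over $0<|c|\le C$ gives $hDC^{1/2}X^{o(1)}$, which also absorbs the earlier error. Finally, $DC^{1/2}=(CD)^{1/2}D^{1/2}\ll\phi^{1/2}X^{3/4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Suppose that $L\le U$. Apply Claim~\ref{claim:hooley} to each arc of $G$. By Cauchy--Schwarz and \eqref{eq:range}, each inner sum of $\mathcal L(L)$ is
\[
\ll J+h(J\Delta)^{1/2}X^{3/4+o(1)}\ll h\Delta^2X^{1-5\sigma+o(1)}.
\]
There are $O(X^\sigma/\Delta)$ values of $w$, so $\mathcal L(L)\ll\Delta X^{1-\sigma}$.

Suppose now that $V\le L\le(XU)^{1/2}$, and put $M=X/L$. Then $L^{1/2}\ge U$ by \eqref{eq:UV}. Moreover,
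\begin{equation}\label{eq:critical}
L^{3/2}\le(XU)^{3/4}\le\Delta X^{1-\sigma},
\end{equation}
the second inequality being equivalent to $\Delta\ge X^{-1/7+\sigma}$. Thus \eqref{eq:keyhyp} holds for $q=\N w\asymp L$.

Only primitive $w$ contribute. If the squarefull part of $\N w$ is at most $H$, Theorem~\ref{thm:key} with $r=1$ bounds the inner sum by $O(\Delta MX^{-\eta})$. The number of other $w$ is at most $LH^{-1/2}X^{o(1)}$, since the reciprocals of the squarefull numbers exceeding $H$ sum to $O(H^{-1/2})$. Each of these contributes $O(\Delta M)$ by \eqref{eq:primitive}. Adding the two contributions completes the proof.
\end{proof}

\subsection{Bilinear sums}
\begin{definition}
For $X'\le X$ and coefficients $|\beta_w|\le1$, the bilinear sum of level $L$ is
\[
\mathcal B(L):=\sum_{\N z\le X/L}\Bigl|\sum_{\substack{L\le\N w\le64L\\\N(zw)\le X'}}\beta_w\Phi(zw)\Bigr|.
\]
\end{definition}

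\begin{theorem}\label{thm:bilinear}
If $U\le L\le V$, then $\mathcal B(L)\ll\Delta X^{1-\eta/3}$.
\end{theorem}

\begin{proof}
Put $M=X/L$. As in~\cite{DFI}, we begin with Cauchy--Schwarz:
\[
\mathcal B(L)^2\ll M\sum_{w_1,w_2}|\mathcal S(w_1,w_2)|,\qquad
\mathcal S(w_1,w_2):=\sum_{\N z\le M'}G_{w_1,w_2}(\theta(z))f_h(zw_1)f_{-h}(zw_2).
\]
Here $w_1,w_2$ are primitive with norms in $[L,64L]$, $M'=X'/\max(\N w_1,\N w_2)\le M$, and
\[
G_{w_1,w_2}(\theta)=G(\theta+\theta(w_1))\,\overline{G(\theta+\theta(w_2))}.
\]
This is a weight of type $(\Delta,4J)$. It vanishes unless the angle of $\zeta=w_1\bar w_2$ is within $\Delta$ of $0$ in $\T$, and we keep only such pairs. Each $\zeta$ arises from $X^{o(1)}$ pairs, and $q=\N\zeta\asymp L^2$. Since $\Delta L\ge X^\sigma$, \eqref{eq:all} shows that at most $\Delta L^2X^{o(1)}$ pairs remain.

The inequalities $U\le L\le V$ give $X^\sigma/\Delta\le L\le\Delta MX^{-2\sigma}$, so \eqref{eq:keyhyp} holds. If the squarefull part $q_0$ of $q$ is at most $H$, Theorem~\ref{thm:key} with $r=2$ gives $\mathcal S(w_1,w_2)\ll\Delta MX^{-\eta}$.

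If $q_0>H$, we use the bound $\mathcal S(w_1,w_2)\ll\Delta M$ from \eqref{eq:primitive}. To count these pairs, factor $\zeta=\zeta_0\zeta_1$ with $\N\zeta_0=q_0$. For each $q_0$ there are $X^{o(1)}$ choices of $\zeta_0$. Then $\zeta_1$ has norm $O(L^2/q_0)$, and its angle lies in a prescribed arc of length at most $2\Delta$. By \eqref{eq:all}, the number of pairs is at most
\[
X^{o(1)}\sum_{\substack{H<q_0\ll L^2\\q_0\text{ squarefull}}}\Bigl(\frac{\Delta L^2}{q_0}+\frac L{q_0^{1/2}}\Bigr)\le X^{o(1)}\bigl(\Delta L^2H^{-1/2}+L\bigr).
\]
Altogether,
\[
\mathcal B(L)^2\le X^{o(1)}(\Delta ML)^2\Bigl(X^{-\eta}+H^{-1/2}+\frac1{\Delta L}\Bigr)\le(\Delta X)^2X^{-\eta+o(1)}.\qedhere
\]
\end{proof}

\section{Equidistribution to prime moduli}\label{sec:primes}

\subsection{Decomposing the sum over primes}\label{sec:decomposition}
\begin{proof}[Proof of Theorem~\ref{thm:weyl}]
We keep the notation of Section~\ref{sec:sums} and take $\delta=\eta/4$, so that $X^\delta\le H^{1/4}$. Let $\Lambda$ and $\mu$ be the von Mangoldt and M\"obius functions of $\Z[i]$. It suffices to show that
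\begin{equation}\label{eq:lambda}
\sum_{\N\xi\le X'}\Lambda(\xi)\Phi(\xi)\ll\Delta X^{1-\delta}\qquad\text{for all }X'\le X.
\end{equation}
Indeed, higher prime powers contribute $O(X^{1/2}\log X)$, and the logarithmic weight is removed by partial summation.

For $\N\xi\le X$, Heath-Brown's identity~\cite{HB} reads
\[
\Lambda(\xi)=\sum_{j=1}^3(-1)^{j-1}\binom3j\sum_{\substack{(\xi)=(z_1\cdots z_jy_1\cdots y_j)\\\N y_1,\dots,\N y_j\le X^{1/3}}}\mu(y_1)\cdots\mu(y_j)\log\N z_1.
\]
To verify it over $\Z[i]$, let $\mu_0$ be the restriction of $\mu$ to norms at most $X^{1/3}$, and expand $\Lambda*(1*\mu-1*\mu_0)^{*3}$, which vanishes on norms at most $X$.

Restrict the norm of each variable to a dyadic range $[N_l,2N_l)$ with $N_l\ge1$. This splits \eqref{eq:lambda} into $O(\log^6X)$ sums, each with at most six variables and with $\prod_lN_l\le X$. We bound each of them by $\Delta X^{1-\eta/3+o(1)}$. Whenever several variables are merged into their product, the resulting coefficient is at most $X^{o(1)}$.

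If some subproduct of the $N_l$ lies in $[U,V]$, merge the corresponding variables into $w$ and the others into $z$, and apply Theorem~\ref{thm:bilinear}.

Suppose that no subproduct lies in $[U,V]$. Then each $N_l$ is either \textit{small}, meaning $N_l<U$, or \textit{large}, meaning $N_l>V$. The product $R$ of the small ones is less than $U$. Otherwise, multiplying them one at a time, we would meet a subproduct in $[U,U^2]\subseteq[U,V]$. Since $V>X^{1/3}$, at most two variables are large, and they are among $z_1,\dots,z_j$. There are two cases.
\begin{itemize}
\item At most one variable is large. Call it $z$, taking $z=z_1$ if there is none, and merge the others into $w$. The level is $L\le R<U$.
\item Two variables are large, with ranges $N'\ge N''$. Call the first one $z$, and merge all the others into $w$. The level $L=N''R$ satisfies $L>V$ and $L^2\le(N'N''R)R\le XU$.
\end{itemize}
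In both cases, for fixed $w$ the norm of $z$ runs over an interval, and $z$ has coefficient $1$ or $\log\N z$. Partial summation bounds the sum by $X^{o(1)}\mathcal L(L)$, and Theorem~\ref{thm:linear} applies. This proves \eqref{eq:lambda}.
\end{proof}

\textbf{Remark}: the exponent $1/7$ is forced by \eqref{eq:critical}. For $\Delta=X^{-1/7}$, the critical products have three factors, of norms $X^{1/7}$, $X^{3/7}$ and $X^{3/7}$. The sum over one large factor then has $X^{2/7}$ terms and modulus $X^{4/7}$. This is exactly the square-root threshold coming from Weil's bound in Claim~\ref{claim:exceptional}.

\subsection{From Weyl sums to discrepancy}
Let $\delta$ be as in Theorem~\ref{thm:weyl}, and put $\mathcal W_h(S)=\sum_{\varpi\in\mathcal P(X;S)}f_h(\varpi)$. For $|S|\ge1/X$, the Erd\H os--Tur\'an inequality and \eqref{eq:primitive} give
\begin{equation}\label{eq:ET}
\mathcal D(X;S)\ll|S|X^{1-\delta}+\sum_{1\le h\le X^\delta}\frac{|\mathcal W_h(S)|}h.
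\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The weight $\mathbf 1_S$ has type $(|S|,1)$, and it satisfies \eqref{eq:range} because $|S|^3X^{1/2-\eps}\ge X^{1/14}$. Theorem~\ref{thm:weyl} and \eqref{eq:ET} give $\mathcal D(X;S)\ll|S|X^{1-\delta}\log X$. Only $O(X^{1/2})$ Gaussian primes of norm at most $X$ are not primitive, so Theorem~\ref{thm:angles} gives $\#\mathcal P(X;S)\gg|S|X/\log X$. The theorem follows, with $\delta/2$ in place of $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:almost}]
Let $J=\lfloor\pi/(2\omega)\rfloor$, so that $J\asymp1/\omega$ and \eqref{eq:range} holds with $\Delta=\pi/2$. For each $\alpha$, the arcs $S_{\alpha+j\omega}$ with $0\le j<J$ are disjoint. Given $h\le X^\delta$, choose $|\gamma_j|=1$ so that $\gamma_j\mathcal W_h(S_{\alpha+j\omega})\ge0$. Theorem~\ref{thm:weyl}, applied to the resulting weight, gives
\[
\sum_{0\le j<J}|\mathcal W_h(S_{\alpha+j\omega})|\ll X^{1-\delta}.
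\]
By \eqref{eq:ET}, it follows that $\sum_j\mathcal D(X;S_{\alpha+j\omega})\ll X^{1-\delta}\log X$. Integrating over $\alpha\in\T$ and dividing by $J$, we obtain
\[
\int_\T\mathcal D(X;S_\alpha)\,d\alpha\ll\omega X^{1-\delta}\log X.
\]
In particular, $\mathcal D(X;S_\alpha)\le\omega X^{1-\delta/2}$ outside a set of measure $o(1)$. By Theorem~\ref{thm:angles}, and since $\omega X\ge X^{1/2+\eps}$, we also have $\#\mathcal P(X;S_\alpha)\gg\omega X/\log X$ outside a set of measure $o(1)$. Both assertions follow, with $\delta/2$ in place of $\delta$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BURGESS} D. A. Burgess, \emph{On character sums and $L$-series}, Proc. London Math. Soc. (3) 12 (1962), 193--206.
\bibitem{DE} H. Davenport and P. Erd\H os, \emph{The distribution of quadratic and higher residues}, Publ. Math. Debrecen 2 (1952), 252--265.
\bibitem{DFI} W. Duke, J. B. Friedlander and H. Iwaniec, \emph{Equidistribution of roots of a quadratic congruence to prime moduli}, Ann. of Math. (2) 141 (1995), 423--441.
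\bibitem{FI} J. B. Friedlander and H. Iwaniec, \emph{Incomplete Kloosterman sums and a divisor problem}, Ann. of Math. (2) 121 (1985), 319--350.
\bibitem{GM} L. Grimmelt and J. Merikoski, \emph{On the greatest prime factor and uniform equidistribution of quadratic polynomials}, arXiv:2505.00493.
\bibitem{HB} D. R. Heath-Brown, \emph{Prime numbers in short intervals and a generalized Vaughan identity}, Canad. J. Math. 34 (1982), 1365--1377.
\bibitem{HOOLEY} C. Hooley, \emph{On the number of divisors of quadratic polynomials}, Acta Math. 110 (1963), 97--114.
\bibitem{HLR} B. Huang, J. Liu and Z. Rudnick, \emph{Gaussian primes in almost all narrow sectors}, arXiv:1903.04005.
\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.
\bibitem{MORENO} C. J. Moreno and O. Moreno, \emph{Exponential sums and Goppa codes: I}, Proc. Amer. Math. Soc. 111 (1991), 523--531.
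\bibitem{MZ} E. Musicantov and S. Zehavi, \emph{Sectorial equidistribution of the roots of $x^2+1$ modulo primes}, Q. J. Math. 75 (2024), no. 2; arXiv:2112.07494.
\bibitem{RICCI} S. Ricci, \emph{Local distribution of primes}, Ph.D. thesis, University of Michigan, 1976.
\bibitem{STUCKY} J. Stucky, \emph{Gaussian primes in narrow sectors}, arXiv:2008.11325.
\bibitem{TOTH} \'A. T\'oth, \emph{Roots of quadratic congruences}, Internat. Math. Res. Notices 2000, no. 14, 719--739.
\bibitem{WEIL} A. Weil, \emph{On some exponential sums}, Proc. Nat. Acad. Sci. U.S.A. 34 (1948), 204--207.
\end{thebibliography}

\end{document}
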